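# Closing the de Sitter window for parallel sources on group manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andriot and Blåbäck confined classical de Sitter solutions with parallel $O_p/D_p$ sources to a narrow window at $p=4,5,6$. The window was later conjectured to be empty for smeared sources on group manifolds. We prove this for $p=4,5$, for every Lie algebra, invariant metric and constant flux allowed by the orientifold. We also prove it for $p=6$, except on the algebras $so(3,1)$ and $so(2,2)$ with sources along $sl(2,\mathbb R)$. Those two cases cannot occur when the sources wrap the fibres of a compact fibration, so the no-go theorem is then complete. We further obtain a no-go theorem in all dimensions above four and a bound on the slope of the potential.

## 1 Introduction

Whether string theory admits a classical de Sitter background is a basic question for its connection to cosmology. In type II supergravity such a compactification needs orientifolds [2]. The simplest option is a single set of parallel $O_p$-planes and $D_p$-branes. Andriot and Blåbäck [1] excluded this option for $p=3,7,8$. For $p=4,5,6$ they showed that a combination of curvature and $H$-flux must lie in a narrow window.

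Later work focused on smeared sources on group manifolds, where de Sitter solutions with intersecting sources are known. Andriot bounded a ratio of structure constants, which excluded some algebras in standard bases [3]. He then conjectured that no solution with parallel sources exists, and derived further necessary conditions [4]. The $SO(3)$-invariant sector with $O_6$-planes was settled in [5]. In the classification [6], searches with one set of $O_4$, $O_5$ or $O_6$-planes found no solution, and all three cases were left open. A recent review is [7].

We work in the setting of that conjecture, recalled in Section 2, and prove

$$\boxed{\text{Parallel sources with } p=4 \text{ or } 5 \text{ never give de Sitter.}}\tag{1.1}$$

$$\boxed{\text{For } p=6,\text{ de Sitter needs the algebra } so(3,1) \text{ or } so(2,2),\text{ with sources along } sl(2,\mathbb R).}\tag{1.2}$$

In the two cases of (1.2), almost no leaf tangent to the parallel directions is compact. Hence

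$$\boxed{\text{If the parallel directions are tangent to compact fibres, no } p \text{ gives de Sitter.}}\tag{1.3}$$

We do not settle the two cases of (1.2) without this global assumption. Nor do we treat the arbitrary manifolds allowed in [1].

The main tool is equation (3.3), which merges the internal Einstein equation and the $b$-field equation into one matrix equation on an auxiliary Lie algebra. This algebra is the $Q$-flux algebra of the formally T-dual $O_3$ frame [8]. The idea of combining flux algebras with no-go theorems from other duality frames appears in [9], for isotropic models. Here no isotropy is assumed.

Section 3 proves (1.1) and some extensions. Section 4 proves (1.2) and (1.3). The appendices contain two longer computations.

## 2 Group manifold setting

We use the supergravity conventions of [1] and the ansatz of [4].

1. Space-time is the product of a $d$-dimensional space with $\mathcal R_{\mu\nu}=\Lambda g_{\mu\nu}$ and a compact group manifold $\mathcal M=\Gamma\backslash G$. Unless stated otherwise, $d=4$. The Lie algebra $\mathfrak g$ is unimodular, and $\mathrm de^A=-\frac12f^A{}_{BC}\,e^B\wedge e^C$ in an orthonormal coframe.
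2. There is one set of smeared BPS sources, with $p\le8$, containing an $O_p$. It splits $\mathfrak g=\mathfrak k\oplus\mathfrak p$ into parallel directions $a,b,\dots$ and transverse directions $i,j,\dots$.
3. The dilaton and the flux components are constant. The projection keeps $f^a{}_{bc}$, $f^a{}_{ij}$, $f^i{}_{aj}$, $H_{ijk}$ and $H_{abi}$. It keeps the RR components whose number of transverse legs exceeds the number of parallel legs by $6-p$.

For (1.3) only, we add one assumption.

4. The leaves tangent to $\mathfrak k$ are compact. This holds if the transverse space is the compact base of a fibration, as envisaged in [1].

Set $F=g_s\sum_qF_q$ and $T=g_sT_{10}/(p+1)$. The Einstein and dilaton equations are

$$4\Lambda=T-|F|^2,\qquad 2d\Lambda+2\mathcal R_{\mathcal M}+T-|H|^2=0,\tag{2.1}$$

$$2\mathcal R_{AB}=\langle\iota_AH,\iota_BH\rangle+\langle\iota_AF,\iota_BF\rangle+2\Lambda\delta_{AB}-T\delta^\perp_{AB}.\tag{2.2}$$

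With $B$ an arbitrary constant two-form, the flux equations and Bianchi identities are

$$\langle H,\mathrm dB\rangle+\langle F,B\wedge F\rangle=0,\qquad \mathrm d{*F_q}+H\wedge *F_{q+2}=0,\tag{2.3}$$

$$\mathrm dH=0,\qquad(\mathrm d-H\wedge)F=\varepsilon_pT\,\mathrm{vol}_\perp,\qquad\varepsilon_p=\pm1.\tag{2.4}$$

De Sitter requires $T>0$, which we assume throughout. Applying $\mathrm d-H\wedge$ to the RR identity gives $\mathrm d\,\mathrm{vol}_\perp=0$. Therefore $f^i{}_{ai}=f^b{}_{ab}=0$.

## 3 Excluding $O_4$ and $O_5$, and further no-go theorems

### 3.1 One matrix equation

Let $\mathfrak q$ be the Euclidean space $\mathfrak k\oplus\mathfrak p$, with indices $M=(a,i)$ and coframe $\theta^M$. Define a bracket $Q$ and a trivector $Z$ on it by

$$Q^c{}_{ab}=f^c{}_{ab},\quad Q^j{}_{ai}=-f^i{}_{aj},\quad Q^i{}_{ab}=H_{abi},\qquad Z_{aij}=f^a{}_{ij},\quad Z_{ijk}=H_{ijk}.$$

Dualising the transverse legs of $F$ gives a three-form $\Phi$ on $\mathfrak q$, with $|\Phi|=|F|$. As shown in Appendix A, the Jacobi and Bianchi identities imply

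$$\mathfrak q\text{ is a unimodular Lie algebra},\quad Z\text{ is ad-invariant},\quad\mathrm d_{\mathfrak q}\Phi=0,\quad\langle Z,\Phi\rangle=T.\tag{3.1}$$

Identify vectors and one-forms with the metric, and let $S_\xi$ be the symmetric part of $\mathrm{ad}_\xi$. Introduce the quadratic form

$$\mathcal E(\xi,\xi)=|\mathrm d_{\mathfrak q}\xi+\iota_\xi Z|^2-2\,\mathrm{tr}S_\xi^2-|\iota_\xi\Phi|^2.\tag{3.2}$$

Appendix A also shows that (2.2) and the $b$-field equation combine into

$$\boxed{\mathcal E(\xi,\xi)=2\Lambda|\xi|^2\quad\text{for all }\xi.}\tag{3.3}$$

This equation no longer distinguishes parallel from transverse directions, so we may trace it over any subspace.

Define

$$\rho=\sum_M\big(2\,\mathrm{tr}S_M^2-|\mathrm d_{\mathfrak q}\theta^M|^2\big),\qquad\kappa=-\sum_M\langle\mathrm d_{\mathfrak q}\theta^M,\iota_MZ\rangle=-f^k{}_{ai}f^a{}_{ki}.$$

Here $-\rho$ is twice the scalar curvature of $\mathfrak q$. It is the combination $2\mathcal R_{||}+2\mathcal R_{||}^\perp-|H^{(2)}|^2$ bounded in [1]. One has

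$$|H|^2-2\mathcal R_{\mathcal M}=\rho-2\kappa+|Z|^2,\qquad \mathrm{tr}\,\mathcal E=3|Z|^2-3|\Phi|^2-\rho-2\kappa.$$

Then (2.1) and the trace of (3.3) give

$$|Z|^2-|\Phi|^2=\rho+(8-2d)\Lambda,\qquad\rho-\kappa=2(d-1)\Lambda.\tag{3.4}$$

In particular $\Lambda=0$ if $\mathfrak q$ is abelian, which covers $p=3$.

### 3.2 Three obstructions

Each of the following conditions forces $\Lambda\le0$.

**(I)** *There is a one-form $\xi\neq0$ with $\mathrm d_{\mathfrak q}\xi=0$ and $\iota_\xi Z=0$.* Then $\mathcal E(\xi,\xi)\le0$.

**(II)** *There is an abelian ideal $\mathfrak a$, with $\dim\mathfrak a\le5$, such that $\Phi|_{\mathfrak a}=0$ and $Z$ has at most one leg in $\mathfrak a^\perp$.*

For $\xi\in\mathfrak a^\perp$ we have $\mathrm d_{\mathfrak q}\xi\in\Lambda^2\mathfrak a^\perp$ and $\iota_\xi Z\in\Lambda^2\mathfrak a$, so the cross term in (3.2) vanishes. The trace of $|\mathrm d_{\mathfrak q}\xi|^2-2\,\mathrm{tr}S_\xi^2$ over $\mathfrak a$ is the squared norm of the bracket $\Lambda^2\mathfrak a^\perp\to\mathfrak a$. Its trace over $\mathfrak a^\perp$ is therefore at most $-\rho$. Counting legs of $Z$ and $\Phi$ gives

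$$\mathrm{tr}_{\mathfrak a^\perp}\mathcal E\le|Z|^2-|\Phi|^2-\rho.\tag{3.5}$$

With (3.3) and (3.4), this reads $(6-\dim\mathfrak a)\Lambda\le0$. The choice $\mathfrak a=\mathfrak p$ reproduces the known requirement $F_{6-p}\ne0$, and so excludes $p=7,8$.

**(III)** *There is a central subspace $\mathfrak z\supset[\mathfrak q,\mathfrak q]$, with $\dim\mathfrak z\le2$, such that $Z$ has at least one leg in $\mathfrak z$ and $\Phi$ has at most one.*

Now $S_\xi=0$ on $\mathfrak z$, all one-forms in $\mathfrak z^\perp$ are closed, and $\rho=\sum_M|\mathrm d_{\mathfrak q}\theta^M|^2$. Hence

$$\mathrm{tr}_{\mathfrak z}\,\mathcal E\ge\rho-2\kappa+|Z|^2-|\Phi|^2,\tag{3.6}$$

which reads $(d+2-\dim\mathfrak z)\Lambda\le0$.

### 3.3 Solvable algebras

Let $\mathfrak q$ be six-dimensional, solvable and non-abelian. Using only (3.1), we show that one of (I), (II), (III) holds.

The vectors $Z(\xi,\eta,\cdot)$ span an ideal. If this ideal is proper, the solvable quotient has a non-zero closed one-form, and (I) holds.

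Otherwise $Z$ is non-degenerate. Non-degenerate trivectors in six dimensions form three $GL(6,\mathbb R)$ orbits [10, 11], represented by

$$Z=x_1y_2y_3+y_1x_2y_3+y_1y_2x_3+\sigma\,x_1x_2x_3,\qquad\sigma\in\{1,-1,0\},$$

with wedge products understood. Set $Jx_a=y_a$ and $Jy_a=\sigma x_a$. Then

$$\iota_\xi Z\wedge Z=-2\,\iota_{J^T\xi}(x_1x_2x_3y_1y_2y_3).$$

Both $Z$ and the volume are invariant, so $J$ commutes with every $\mathrm{ad}_x$. Thus $\mathfrak q$ is a rank-three Lie algebra over $\mathbb A=\mathbb R[J]$, where $J^2=\sigma$. Moreover $Z$ is the $J$-component of the $\mathbb A$-determinant on $\mathfrak q^*$, so its invariance makes $\mathfrak q$ unimodular over $\mathbb A$.

The determinant form has two consequences. The condition on $Z$ in (II) holds if $\mathfrak a$ is a free submodule of rank two. The condition on $Z$ in (III) holds if $\mathfrak z$ is free of rank one.

For $\sigma=1$, $\mathfrak q$ is a direct sum of two three-dimensional algebras. For $\sigma=-1$ it is a complex three-dimensional algebra.

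For $\sigma=0$, the space $I=J\mathfrak q$ is an abelian ideal, and $Z$ has at most one leg in $I^\perp$. If $\Phi|_I=0$, then (II) holds. If not, $\mathfrak l=\{x:\Phi(x,I,I)=0\}$ is a complement of $I$. For $x,y\in\mathfrak l$ and $u,v\in I$,

$$0=\mathrm d_{\mathfrak q}\Phi(x,y,u,v)=-\Phi([x,y],u,v).$$

So $\mathfrak l$ is a subalgebra and $\mathfrak q=\mathfrak l\otimes\mathbb A$.

A three-dimensional unimodular solvable algebra, real or complex, is abelian, Heisenberg, or a line acting invertibly and tracelessly on a plane. Four cases therefore remain.

- **$\mathfrak q=\mathbb Au\ltimes\mathbb A^2$, with $u$ acting invertibly.** Take $\mathfrak a=\mathbb A^2$ and write $\Phi|_{\mathfrak a}=\iota_v\mathrm{vol}_{\mathfrak a}$. Closure of $\Phi$ makes this restriction $\mathrm{ad}_u$-invariant, so $[u,v]=0$. Hence $v=0$ and (II) holds.

- **$\mathfrak q=(\mathbb Ru\ltimes\mathfrak a_1)\oplus\mathfrak q_2$, with $u$ acting invertibly and $\mathfrak q_2$ nilpotent.** Contracting $\Phi$ with a basis of $\mathfrak a_1$ gives a one-form on $\mathfrak q_2$, which kills $[\mathfrak q_2,\mathfrak q_2]$ by closure. Choose a plane $\mathfrak a_2\supset[\mathfrak q_2,\mathfrak q_2]$ in its kernel, and take $\mathfrak a=\mathfrak a_1\oplus\mathfrak a_2$. As above $[u,v]=0$, so $v\in\mathfrak a_2$. The choice of $\mathfrak a_2$ then gives $v=0$, and (II) holds.

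- **$\mathfrak q$ is the Heisenberg algebra over $\mathbb A$, with $[x,y]=z$.** Take $\mathfrak z=\mathbb Az$. For $c\in\mathfrak z$, closure on $(x,Jx,y,c)$ gives $\Phi(z,Jx,c)=\Phi(Jz,x,c)$. Setting $c=z$ and $c=Jz$, and exchanging $x$ with $y$, we get $\Phi(z,Jz,\cdot)=0$. So (III) holds.

- **$\mathfrak q$ is the sum of $\mathbb R^3$ and a real Heisenberg algebra $[x,y]=z$.** Closure gives $\Phi(z,\mathbb R^3,\mathbb R^3)=0$. Choose $z'\ne0$ in $\mathbb R^3$ with $\Phi(z,z',x)=\Phi(z,z',y)=0$. Then (III) holds for the span of $z$ and $z'$.

Since $\mathfrak p$ is an abelian ideal of $\mathfrak q$ with quotient $\mathfrak k$, the algebra $\mathfrak q$ is solvable whenever $\mathfrak k$ is. This is automatic for $\dim\mathfrak k\le2$. We conclude

$$\boxed{\text{De Sitter is excluded for } p=4,5,\text{ and for } p=6\text{ unless }\mathfrak k\text{ is simple.}}\tag{3.7}$$

### 3.4 Extensions

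**Higher dimensions.** Let $d\ge5$ and $\Lambda>0$. Condition (II) gives $p\le6$, so $\dim\mathfrak k\le2$ and $\mathfrak q$ is solvable. By (I), $Z$ is non-degenerate, so $\dim\mathfrak q$ is 3 or 5. In dimension 3, $\mathfrak q=\mathfrak p$ is abelian.

In dimension 5, $Z$ is dual to an invariant two-form $\omega$ with a one-dimensional kernel $\mathfrak z$. The expression $\omega([x,y],u)$ is antisymmetric in $x,y$ and symmetric in $y,u$, so it vanishes. Thus $[\mathfrak q,\mathfrak q]\subset\mathfrak z$. Unimodularity makes $\mathfrak z$ central, and (III) applies. Therefore

$$\boxed{\text{Parallel sources on group manifolds never give de Sitter in } d\ge5.}\tag{3.8}$$

The range $d\ge7$ was excluded in [12], and the critical points for $d=6$ were scanned in [13].

**Slope of the potential.** For $d=4$, the potential of the invariant closed string fields is, up to a positive constant factor,

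$$\mathcal V=e^{2\phi_4}\big(-\mathcal R_{\mathcal M}+\tfrac12|H|^2+\tfrac12|F|^2-T\big),\qquad e^{2\phi_4}=g_s^2/\mathrm{Vol}(\mathcal M).$$

For a symmetric matrix $X$, take $\delta g_{ab}=2X_{ab}$, $\delta g_{ij}=-2X_{ij}$ and $\delta b=-2X_{ai}\,e^a\wedge e^i$. With the formulas of Appendix A,

$$e^{-2\phi_4}\delta\mathcal V=\mathrm{tr}(X\mathcal E)+\tfrac12(|\Phi|^2-T)\,\mathrm{tr}X+(\rho-2\kappa+|Z|^2+2|\Phi|^2-3T)\,\delta\phi_4.\tag{3.9}$$

The standard NSNS kinetic terms give this variation the squared length $\mathrm{tr}X^2+2\delta\phi_4^2$ in Planck units. The inequalities on $\mathcal E$ in Section 3.2 hold off shell. With $\Pi$ an orthogonal projector and $q=\dim\mathfrak a^\perp$, they give:

| case | $X$ | $\delta\phi_4$ | $\delta\mathcal V\le$ | squared length |
|---|---|---|---|---|
| (I) | $\Pi_\xi$ | $-\frac12$ | $-\mathcal V$ | $\frac32$ |
| (II) | $\Pi_{\mathfrak a^\perp}-\frac12$ | $\frac{1-q}2$ | $-q\mathcal V$ | $\frac{3+(q-1)^2}2$ |
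| (III), $\dim\mathfrak z=2$ | $-\Pi_{\mathfrak z}$ | $-1$ | $-4\mathcal V$ | $4$ |
| $\mathfrak q$ abelian | $-\frac14$ | $-\frac34$ | $-3\mathcal V$ | $\frac32$ |

In all cases of (3.7) we thus have $|\nabla\mathcal V|\ge\sqrt{2/3}\,\mathcal V$ throughout this field space. This is the value proposed for asymptotic regions in [14].

**Warping.** The usual way to localise a smeared solution is to use the warped metric and dilaton of [1] and modify $F_{8-p}$. The other fluxes stay constant in the unwarped frame. Section 3 of [1] gives

$$(p-3)e^{-2A}\tilde{\mathcal R}_4=-2|H|^2+e^{2\phi}\sum_q(8-p-q)|F_q|^2.$$

The flux $F_{8-p}$ drops out. The term $|H^{(2)}|^2$ scales as $e^{-2A}$, and all other flux terms scale as $e^{6A}$. If $A$ is not constant, it follows that $(p-3)\tilde{\mathcal R}_4=-2|\tilde H^{(2)}|^2$. So for $p=4,5,6$ this procedure never gives de Sitter, on any algebra.

## 4 Excluding $O_6$

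### 4.1 Four algebras

Let $p=6$, $\Lambda>0$, and let $\mathfrak k$ be simple. From (3.1) and (3.4),

$$\rho=8\Lambda+|Z-\Phi|^2,\qquad\kappa=2\Lambda+|Z-\Phi|^2>0.\tag{4.1}$$

So the equivariant bracket $\Lambda^2\mathfrak p\to\mathfrak k$ of $\mathfrak g$ is non-zero, hence an isomorphism. Then $\mathfrak p$ is the adjoint module, and $\mathfrak g$ is $\mathfrak k\oplus\mathfrak k$ or $\mathfrak k\otimes\mathbb C$.

The trace of the Killing form of $\mathfrak g$ over $\mathfrak p$ is $-2\kappa$. This excludes $(\mathfrak g,\mathfrak k)=(so(3,1),so(3))$, where that form is positive on $\mathfrak p$.

Next let $\mathfrak k=sl(2,\mathbb R)$, so that $\mathfrak g$ is $so(2,2)$ or $so(3,1)$. Let $K$ be the corresponding subgroup. If the leaf $\Gamma gK$ is compact, then $g^{-1}\gamma g\in K$ for some non-central $\gamma\in\Gamma$, because $\mathrm{Ad}K$ is non-compact.

For fixed $\gamma$, the analytic condition $\mathrm{Ad}(g^{-1}\gamma g)\mathfrak k=\mathfrak k$ cannot hold for all $g$. Otherwise the closed normal subgroup generated by $\gamma$ would give a non-zero ideal of $\mathfrak g$ normalising $\mathfrak k$. But $\mathfrak k$ is its own normaliser and contains no such ideal. Since $\Gamma$ is countable, the compact leaves have measure zero, and Point 4 fails.

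To prove (1.2) and (1.3), it remains to exclude $(so(4),so(3))$.

### 4.2 The equations on $so(4)$

Starting from the standard basis, any adapted frame, suitably oriented, has

$$f^a{}_{bc}=n_{ad}\epsilon_{dbc},\qquad f^a{}_{ij}=W_{ak}\epsilon_{kij},\qquad f^i{}_{aj}=-\epsilon_{abc}W_{bi}\nu_{cj}.$$

Here $\det W>0$, and $n=W\nu^T$ is symmetric and positive definite. Matrix norms are Frobenius norms, and $\mathrm{cof}$ is the cofactor matrix.

Adjusting the overall sign of $F$, the transverse orientation and the unit of length, we may take $\varepsilon_p=1$ and

$$-F=1+\omega_Y-\tfrac14\beta_{ai}\epsilon_{abc}\epsilon_{ijk}\,e^{bcjk}+(\text{six-form}),\qquad\omega_Y=Y_{ai}\,e^a\wedge e^i.$$

The Bianchi identity gives $H=\mathrm d\omega_Y+T\,\mathrm{vol}_\perp$. With $H_{ijk}=y\,\epsilon_{ijk}$ and $H_{abi}=\epsilon_{abc}h_{ci}$, this is

$$y=T-\langle W,Y\rangle,\qquad h=D(W,Y):=\langle W,Y\rangle\nu-\nu W^TY-WY^T\nu.\tag{4.2}$$

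The form $\mathrm{vol}_\perp$ is not exact, since it restricts to a volume form on each simple ideal. So $H$ is not exact, and the $F_4$ equation forces $F_6=0$ and $\mathrm d\omega_\beta=0$. Closed two-forms on $so(4)$ are exact. The $F_4$ Bianchi identity says that the four-form built from $\beta-\mathrm{cof}\,Y$ is closed. Hence

$$\beta=\Omega\nu,\qquad\langle\beta-\mathrm{cof}\,Y,\Omega'\nu\rangle=0,\tag{4.3}$$

for one antisymmetric matrix $\Omega$ and all antisymmetric matrices $\Omega'$.

By (3.9), a solution is a critical point of $\mathcal V$. Let $v_{||}$ and $v_\perp$ be the parallel and transverse volume factors. Vary the fields with $g_sv_\perp$ fixed, so that $T$ stays fixed in our units. Then $\det\nu\propto v_\perp^2/v_{||}^2$, $\det W\propto v_{||}v_\perp$, and

$$\mathcal V\propto\frac{V}{\det\nu\,(\det W)^3},\qquad V=\tfrac12\big(\rho_0+|h|^2+|W|^2+y^2+1+|Y|^2+|\beta|^2\big)-\kappa-T,$$

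$$\rho_0=\rho-|h|^2=3|n|^2-2(\mathrm{tr}\,n)^2+|W|^2|\nu|^2-|W^T\nu|^2,\qquad\kappa=2\langle\nu,\mathrm{cof}\,W\rangle.$$

On shell, $V=2\Lambda>0$. The metric and $b$-field generate every variation of $(\nu,W,Y)$ that keeps $n$ symmetric. For each such variation,

$$\delta V=V\,\delta\ln\!\big(\det\nu\,(\det W)^3\big),\qquad\tfrac12\delta|\beta|^2=\langle\beta,\delta\,\mathrm{cof}\,Y\rangle+\langle\mathrm{cof}\,Y-\beta,\Omega\,\delta\nu\rangle.\tag{4.4}$$

The second formula follows by varying the constraint in (4.3).

Put $w=|W|^2$, $r=|Y|^2$ and $s=|h|^2+|\beta|^2$. The variations $\delta Y=Y$ and $\delta W=W$ give, respectively,

$$y\langle W,Y\rangle=r+|h|^2+2|\beta|^2,\qquad\rho-2\kappa+w-y\langle W,Y\rangle=9V.$$

Combining these with (3.4) and $T=1+r+|\beta|^2+2V$, we find

$$1-y^2=3V+s,\qquad T(1-y)=5V,\qquad w=r+\rho_0+3V+2s.\tag{4.5}$$

So $|y|<1$ and $3V+s=5V(1+y)/T\le10V/(1+r)$. This is the key bound

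$$(1+r)\,s\le(7-3r)\,V,\qquad\text{and in particular}\quad r\le\tfrac73.\tag{4.6}$$

Rotate the frames so that $\nu=\mathrm{diag}(\nu_a)$ with $\nu_a>0$. Appendix B deduces from (4.6) that $W$ and $Y$ are then diagonal too. By (4.3), $\beta=0$.

### 4.3 No-go theorem

Write $W=\mathrm{diag}(w_a)$, with $w_a>0$, and let $\{a,b,c\}=\{1,2,3\}$. Apply (4.4) first to $\delta\nu_a=\nu_a$, using $h_{aa}^2\le\nu_a^2wr$ and $r\le\frac73$. Apply it next to $\delta w_a=w_a$, $\delta Y_{aa}=-Y_{aa}$, which fixes $y$ and $h$. With $\nu_0=1$, we get

$$\tfrac53w\,\nu_a>\nu_0w_bw_c+w_a(\nu_bw_b+\nu_cw_c),\tag{4.7}$$

$$w_a\sum_{I=0}^3\nu_I^2>2w_c(\nu_0\nu_b+\nu_a\nu_c)+2w_b(\nu_0\nu_c+\nu_a\nu_b).\tag{4.8}$$

Also $w>\rho>\kappa$ by (4.5) and (4.1), so $\frac53w\nu_0>\sum_a\nu_aw_bw_c$.

This system of inequalities is homogeneous in $\nu_I$ and in $w_a$. It is invariant under the double transpositions of $(\nu_0,\dots,\nu_3)$. We may therefore assume $\nu_0=1\ge\nu_a$, $w=1$ and $w_1\ge w_2\ge w_3$.

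Set $k=\frac35$, $\zeta=w_3^2\le\frac13$, $P=w_1w_2$ and $e=kP\le\frac3{10}$. Set also $r_1=w_2+\nu_3w_1$ and $r_2=w_1+\nu_3w_2$. Iterating (4.7) once gives

$$\nu_3>e,\qquad\nu_1>kw_3(r_1+er_2),\qquad\nu_2>kw_3(r_2+er_1).$$

For $a=3$, inequality (4.8) says that

$$\Psi=2\nu_1r_1+2\nu_2r_2-w_3(1+\nu_1^2+\nu_2^2+\nu_3^2)$$

is negative. But $\Psi$ increases with $\nu_1,\nu_2\in[0,1]$, so

$$\frac{\Psi}{w_3}\ge k\big(2-k\zeta(1+e^2)\big)(r_1^2+r_2^2)+4ke(1-k\zeta)\,r_1r_2-(1+\nu_3^2).$$

The first two coefficients are at least $\frac65(1-\frac\zeta3)$ and $P$. Moreover

$$r_1^2+r_2^2\ge(1+\nu_3^2)(1-\zeta+2P^2),\qquad r_1r_2\ge(1+\nu_3^2)P,\qquad P^2\ge\zeta(1-2\zeta).$$

Therefore

$$\frac{\Psi}{w_3(1+\nu_3^2)}\ge\tfrac15-\tfrac85\zeta+3P^2\ge\tfrac15(1-3\zeta)(1+10\zeta)\ge0,$$

a contradiction. We conclude

$$\boxed{\text{Parallel } O_6/D_6\text{ sources on } so(4)\text{ never give de Sitter.}}\tag{4.9}$$

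This completes the proof of (1.2) and (1.3).

## 5 Outlook

On group manifolds, the window of [1] is empty for $p=4,5$. It is empty for $p=6$ on every solvmanifold, on $S^3\times S^3$, and whenever the sources wrap compact fibres. Within this ansatz, a de Sitter solution with such sources therefore needs more than one set of them.

As a statement about algebraic equations alone, the conjecture of [4] now reduces to the two pairs in (1.2). The formulas of Section 4.2 have direct analogues there. However, $n$ is indefinite, and the positivity used in Section 4.3 and Appendix B is lost. Non-constant fluxes and more general warped ansätze also remain open.

## Appendix A. The auxiliary algebra

On constant forms, define the operators $\theta^a=e^a\wedge$ and $\theta^i=\iota_i$. They are fermionic creation operators with vacuum $\mathrm{vol}_\perp$. So $\alpha\mapsto\alpha(\theta)\,\mathrm{vol}_\perp$ is an isometry from $\Lambda\mathfrak q^*$ to $\Lambda\mathfrak g^*$. Define $\Phi$ by $F=\varepsilon_p\Phi(\theta)\,\mathrm{vol}_\perp$. By Point 3 it has degree three.

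Using $f^i{}_{ai}=0$, one finds

$$\mathrm d-H\wedge=-\tfrac12Q^P{}_{MN}\,\theta^M\theta^N\theta^{P\dagger}+(Z\wedge)^\dagger=\mathrm d_{\mathfrak q}+(Z\wedge)^\dagger.$$

The square of this operator vanishes degree by degree. First, $\mathrm d_{\mathfrak q}^2=0$, which is the Jacobi identity for $Q$. Second, $(Z\wedge)^\dagger\mathrm d_{\mathfrak q}\alpha=0$ for every three-form $\alpha$, and $\langle Z,\mathrm d_{\mathfrak q}\alpha\rangle=0$ for every two-form $\alpha$. By Cartan's formula, $Z$ is invariant. Unimodularity is immediate, and the rest of (3.1) is (2.4).

The Ricci tensor of $\mathcal M$ is

$$2\mathcal R_{AB}=\tfrac12f^A{}_{CD}f^B{}_{CD}-f^C{}_{AD}f^C{}_{BD}-f^C{}_{AD}f^D{}_{BC}.$$

In (3.2) we use $2\,\mathrm{tr}(S_MS_N)=Q^P{}_{MR}Q^P{}_{NR}+Q^P{}_{MR}Q^R{}_{NP}$. Under the isometry, $\iota_a\Phi$ becomes $\varepsilon_p\iota_aF$ and $\iota_i\Phi$ becomes $\varepsilon_pe^i\wedge F$. Substitution gives

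$$\begin{aligned}
\mathcal E_{ab}&=2\mathcal R_{ab}-\langle\iota_aH,\iota_bH\rangle-\langle\iota_aF,\iota_bF\rangle,\\
\mathcal E_{ij}&=-2\mathcal R_{ij}+\langle\iota_iH,\iota_jH\rangle+\langle\iota_iF,\iota_jF\rangle-|F|^2\delta_{ij},\\
\mathcal E_{ai}&=\tfrac12f^a{}_{bc}H_{bci}+\tfrac12f^a{}_{jk}H_{jki}-f^i{}_{bj}H_{abj}-\langle F,e^{ai}\wedge F\rangle\\
&=-\langle H,\mathrm de^{ai}\rangle-\langle F,e^{ai}\wedge F\rangle.
\end{aligned}$$

Equations (2.1)–(2.3) now give (3.3).

## Appendix B. Diagonal form on $so(4)$

Order $0<\nu_1\le\nu_2\le\nu_3$, and recall that $n_{ab}=W_{ab}\nu_b=W_{ba}\nu_a$. With $\{a,b,c\}=\{1,2,3\}$,

$$\rho_0=|\nu|^2\sum_aW_{aa}^2+\sum_{a<b}\Big[4n_{ab}^2+\nu_c^2(W_{ab}^2+W_{ba}^2)-4(n_{aa}n_{bb}-n_{ab}^2)\Big]\le|\nu|^2w.\tag{B.1}$$

Put $\mu=3V+|\beta|^2=1-y^2-|h|^2$. Then (4.6) gives

$$|\beta|^2\le0.7\mu-0.3|h|^2.\tag{B.2}$$

We also use two inequalities that hold for all $r$, by their discriminants:

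$$1.9\,r(7-3r)<4(1+r),\qquad(2.9\,r-1)(7-3r)<4(1+r).\tag{B.3}$$

For $\alpha=1,2$, write $x_\alpha=W_{3\alpha}$, $\bar x_\alpha=W_{\alpha3}$, $z_\alpha=Y_{3\alpha}$ and $\bar z_\alpha=Y_{\alpha3}$. A prime on $W$, $Y$ or $\nu$ denotes the upper $2\times2$ block.

### B.1 Scaling the off-diagonal entries

Fix $c$. Let a subscript $o$ keep only the off-diagonal entries in row $c$ and column $c$. Apply (4.4) to $\delta W=W_o$, $\delta Y=Y_o$.

The right-hand side is $3V\,\mathrm{tr}(n^{-1}n_o)$. This is non-positive: the eigenvalues of $(n-n_o)^{-1}n$ are positive with sum 3, so their reciprocals sum to at least 3.

On the left-hand side, (4.2) and (4.3) give

$$\delta h=h_o+2D(W_o,Y_o),\qquad\tfrac12\delta|\beta|^2=|\beta_o|^2+2\langle\beta,\mathrm{cof}\,Y_o\rangle.$$

Also $\frac12\delta\rho_0=7(n_{ac}^2+n_{bc}^2)+L$, where

$$L=n_{ac}^2+n_{bc}^2+\nu_b^2(W_{ac}^2+W_{ca}^2)+\nu_a^2(W_{bc}^2+W_{cb}^2).$$

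The non-zero entries of $D(W_o,Y_o)$ are $\nu_a(W_{bc}Y_{bc}+W_{cb}Y_{cb})$, $-n_{ac}Y_{cb}-\nu_bW_{ac}Y_{bc}$, and those with $a\leftrightarrow b$. By Cauchy–Schwarz, $|D(W_o,Y_o)|^2\le L|Y_o|^2$. So $L+2\langle h,D(W_o,Y_o)\rangle\ge-|h|^2|Y_o|^2$, and we obtain

$$\begin{aligned}0\ge{}&7(n_{ac}^2+n_{bc}^2)+4\nu_bW_{ac}W_{ca}+4\nu_aW_{bc}W_{cb}\\&+|W_o-yY_o|^2+\mu|Y_o|^2+|\beta_o|^2+2\langle\beta,\mathrm{cof}\,Y_o\rangle.\end{aligned}\tag{B.4}$$

Only the last term can be negative.

It suffices to prove $W_o=Y_o=0$ for one value of $c$. For another value, $\mathrm{cof}\,Y_o$ is then diagonal, while $\beta=\Omega\nu$ has zero diagonal. So (B.4) removes the remaining entries.

**Case 1: $r<48V$.** Sum (B.4) over $c$, and let $\hat W,\hat Y$ be the full off-diagonal parts. This gives

$$0\ge|\hat W-y\hat Y|^2+3V|\hat Y|^2+|\beta|^2+\langle\beta,\mathrm{cof}\,\hat Y\rangle.$$

Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $\hat Y$. Since $\beta$ has rank at most two,

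$$|\langle\beta,\mathrm{cof}\,\hat Y\rangle|\le|\beta|\,\sigma_1(\sigma_2^2+\sigma_3^2)^{1/2}\le\tfrac12|\beta||\hat Y|^2.$$

The last two terms are thus at least $-r|\hat Y|^2/16$, and $\hat Y=\hat W=0$.

From now on $r\ge48V$. Then (4.6) and (B.3) give $s<\frac1{22}$ and $\mu<\frac15$.

**Case 2: $\nu_3^2\ge\frac13$.** Take $c=3$. We have $7\nu_3^2|\bar x|^2+|\bar x-y\bar z|^2\ge0.7y^2|\bar z|^2$. So (B.4) implies

$$0\ge\mu|z|^2-2|\beta||z||\bar z|+(\mu+0.7y^2)|\bar z|^2.$$

This form is positive definite, because (B.2) gives $\mu(\mu+0.7y^2)>0.7\mu(1-|h|^2)\ge|\beta|^2$. Hence $Y_o=0$, and then $W_o=0$.

**Case 3: $\beta_{23}^2\le14\nu_2^2$.** Take $c=1$. Write $Y_o=gW_o+\psi$ with $g=y/(1-|h|^2)$, so that $g^2\le(1-|h|^2)^{-1}\le\frac{22}{21}$. We have

$$|\langle\beta,\mathrm{cof}\,W_o\rangle|=|\beta_{23}W_{21}W_{31}|\,\frac{\nu_1}{\nu_2}\Big(1-\frac{\nu_2^2}{\nu_3^2}\Big),$$

$$4\nu_3W_{12}W_{21}+4\nu_2W_{13}W_{31}\ge8\nu_1|W_{21}W_{31}|.$$

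Since $g^2|\beta_{23}|\le4\nu_2$, the second line absorbs $2g^2\langle\beta,\mathrm{cof}\,W_o\rangle$. What remains of (B.4) implies

$$0\ge(1-|h|^2-|\beta|)|\psi|^2-2|g||\beta||W_o||\psi|+\frac{\mu|W_o|^2}{1-|h|^2}.$$

This form is positive definite, since $1-|h|^2-|\beta|>0.7$ and $|\beta|^2\le0.7\mu$. Again $W_o=Y_o=0$.

### B.2 The remaining region is empty

Suppose that $r\ge48V$, $\nu_3^2<\frac13$ and $14\nu_2^2<b^2$, where $b^2=\beta_{13}^2+\beta_{23}^2$. Then $|\nu|^2<0.34$. By (4.5), (4.6) and (B.1), $(1-|\nu|^2)w\le r+17V$, so $w<2.06\,r$ and

$$\nu_2^2w\le\tfrac4{27}\,rb^2.\tag{B.5}$$

Let $R=|\nu|^2w$. Equation (4.1) gives $R+|h|^2\ge4V+|\beta|^2$. With (4.6), this yields

$$(11+r)|\beta|^2\le(7-3r)R+(3-7r)|h|^2.$$

For $r\ge\frac37$, it follows that $11r|\beta|^2\le\frac{49}{12}R$. The same bound holds for $r<\frac37$, since there $|h|^2\le9rR$, $r(7-3r)<2.5$ and $9r^2(3-7r)<1$. Together with (B.5), we get $\nu_2^2\le|\nu|^2/18$. Hence $\epsilon_\alpha:=\nu_\alpha/\nu_3\le\frac14$.

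Let $\Pi=\mathrm{diag}(1,1,0)$, and vary

$$\delta\nu=2\Pi\nu,\qquad\delta W=[\Pi,W],\qquad\delta Y=[\Pi,Y].$$

By (4.4), $\delta V=4V$. We bound each contribution from above.

**Curvature.** Positivity of the principal minors of $n$ gives $\delta\kappa\ge0$. Term by term in (B.1), it also gives $\frac12\delta\rho_0\le5\nu_2^2w$.

**The flux $h$.** From (4.2), $\delta h_{33}=0$ and

$$\begin{aligned}
\delta h_{\alpha3}+h_{\alpha3}&=-4\nu_\alpha(W^TY)_{\alpha3},\\
\delta h_{3\alpha}+h_{3\alpha}&=-4W_{33}\nu_\alpha\bar z_\alpha-2(Y'^T\nu'x+\nu'Y'x)_\alpha,\\
\delta h_{11}&=2\nu_1(W_{22}Y_{22}+W_{33}Y_{33}-W_{11}Y_{11}+2\bar x_2\bar z_2),\\
\delta h_{12}&=-2\nu_1(W'^TY')_{12}-2\nu_2(W'Y'^T+2\bar x\bar z^T)_{12},
\end{aligned}$$

and likewise with $1\leftrightarrow2$. Since $2|\bar x|\le|x|$, the squared norms of these four groups are at most $16,16,8,16$ times $\nu_2^2wr$. Therefore

$$\langle h,\delta h\rangle\le|h|\,(56\,\nu_2^2wr)^{1/2}\le r\,(1.9|h|^2+1.1\,b^2).$$

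**An auxiliary vector.** Put $u_c=\epsilon_{cab}(Y\nu)_{ab}/\nu_3$ and $\Omega_{ab}=\epsilon_{abc}v_c$. The variation $\delta Y=\Omega'\nu$ fixes $y$ and $h$. Using $\mathrm{cof}(\Omega\nu)=vv^T\mathrm{cof}\,\nu$, equation (4.4) gives

$$\nu_3u=-\big(Y\,\mathrm{cof}\,\nu+\mathrm{cof}\,\nu\;Y^T\big)v.$$

With $b_0^2=\beta_{12}^2+\beta_{21}^2$, it follows that

$$(u_1^2+u_2^2)^{1/2}\le\tfrac12|Y'|\,b+\big(|z|+\tfrac14|\bar z|\big)b_0,\qquad|u_3|\le\big(\tfrac14|z|+\tfrac1{16}|\bar z|\big)b+\tfrac{\sqrt2}4|Y_{33}|\,b_0.$$

So $|u|^2\le r\big(\frac{81}{256}b^2+\frac{19}{16}b_0^2\big)$.

**The terms in $W$, $Y$ and $y$.** They contribute $N(\bar x,\bar z)-N(x,z)$, where $N(x,z)=|x|^2-2y\,x\cdot z+|z|^2$ is positive definite. We have $\bar x_\alpha=\epsilon_\alpha x_\alpha$, and the vector $(\bar z_\alpha-\epsilon_\alpha z_\alpha)$ has norm at most $|u|$. Thus $N(\bar x,\bar z)^{1/2}\le\frac14N(x,z)^{1/2}+|u|$, and the contribution is at most $\frac{16}{15}|u|^2$.

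**The flux $\beta$.** Let $C=\mathrm{cof}\,Y$ and $e_\alpha=C_{3\alpha}-\epsilon_\alpha C_{\alpha3}$. The identity $\epsilon_{ijk}(\nu C)_{jk}=\nu_3(Y^Tu)_i$ gives $|e|\le\sqrt r\,|u|$. From (4.3),

$$\beta_{3\alpha}=-\epsilon_\alpha\beta_{\alpha3},\qquad C_{\alpha3}-\epsilon_\alpha C_{3\alpha}=(1+\epsilon_\alpha^2)\beta_{\alpha3}.$$

Inserting these and $\delta C=-[\Pi,C]$ in (4.4) gives

$$\tfrac12\delta|\beta|^2=-\sum_\alpha\Big[(1+3\epsilon_\alpha^2)\beta_{\alpha3}^2+\frac{4\epsilon_\alpha\beta_{\alpha3}}{1-\epsilon_\alpha^2}\big(e_\alpha+\epsilon_\alpha(1+\epsilon_\alpha^2)\beta_{\alpha3}\big)\Big]\le-b^2+\tfrac8{15}\big(|u|^2+rb^2\big).$$

Adding all contributions and using (B.5),

$$4V\le1.9\,r\,(|h|^2+b_0^2)+(2.9\,r-1)\,b^2\le s\,\max(1.9\,r,\;2.9\,r-1).$$

By (4.6) and (B.3), the right-hand side is less than $4V$. The region is therefore empty, and $W$ and $Y$ are diagonal.
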